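\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\kk}{{\bf k}}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\id}{{\rm id}}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Frat}{Frat}
\DeclareMathOperator{\mult}{mult}

\begin{document}
\title[Triangular composition of right coideal subalgebras]{Triangular composition of right coideal subalgebras in Kac--Moody and small quantum groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ and $B$ be homogeneous right coideal subalgebras of the positive and negative parts of a multiparameter quantum group. We determine when the triangular composition $B\,\kk[H]A$ is a subalgebra. A test on pairs of generators holds for arbitrary parameters. The main theorem says that the composition is a subalgebra if and only if each of $A,B$ is orthogonal to the intersection of the maximal coideal subalgebras of the other. We prove it for every symmetrizable Kac--Moody algebra when $q$ is not a root of $1$ and the characteristic is zero, and for every Nichols algebra of diagonal type with a finite root system over any field. An example shows that it can fail for Kac--Moody algebras at roots of $1$.

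We also classify all right coideal subalgebras of the small quantum groups $u_q(\mathfrak g)$ that contain the group-like elements, with no homogeneity assumption, provided that the order of $q$ is greater than $12$ (greater than $4$ in types $A,B,D,E$).
\end{abstract}

\maketitle

\section{Introduction}

The quantized enveloping algebra of a Kac--Moody algebra $\mathfrak g$ is the product $R^-\kk[H]R^+$ of its negative part, the span of its group-like elements, and its positive part. Kharchenko \cite[Theorem 3.2]{Kh} proved that a homogeneous right coideal subalgebra containing $H$ inherits this decomposition. It equals $B\,\kk[H]A$ for right coideal subalgebras $A\subseteq R^+$ and $B\subseteq R^-$. For arbitrary $A$ and $B$ this {\it triangular composition} is merely a right coideal. We call $A$ and $B$ {\it compatible} if it is a subalgebra. The purpose of this paper is to determine the compatible pairs.

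The main theorem of \cite{Kh} is a necessary condition for compatibility in type $B_n$. Type $A_n$ had been settled by Kharchenko and Lara Sagah\'on \cite{KL}, type $G_2$ was studied by Pogorelsky \cite{Pog}, and type $B_n$ was completed in \cite{KLG}. These papers also treat homogeneous subalgebras of the corresponding small quantum groups. The strongest result known to us is that of Heckenberger and Kolb \cite{HK}. For finite-dimensional semisimple $\mathfrak g$ and $q$ not a root of $1$, they parametrize the compatible pairs by triples
\begin{equation}\label{hk}
(x,u,J),\qquad x,u\in W,\quad u^{-1}\leq_R x,\quad J\subseteq\Pi\cap x\Pi .
\end{equation}
Here $W$ is the Weyl group, $\leq_R$ is its weak order, and $\Pi$ is the set of simple roots. Their proof uses the Heckenberger--Schneider theorem \cite{HS}, which labels $A$ and $B$ by elements of $W$. For infinite-dimensional $\mathfrak g$ the Weyl group no longer labels all coideal subalgebras, and imaginary roots have to be taken into account.

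Our approach needs no list of the subalgebras $A$ and $B$. In Theorem \ref{gen} we show that, for arbitrary parameters, compatibility can be tested on pairs of generators by means of two skew derivatives. In Theorem \ref{rad} we assume that the Drinfeld pairing is nondegenerate and attach to $A$ an explicit subalgebra $A^\circ$. The pair is compatible exactly when $A^\circ\perp B$ and $A\perp B^\circ$.

The main result, Theorem \ref{main}, identifies $A^\circ$. Let $\Frat A$ be the intersection of the maximal coideal subalgebras of $A$. Then
$$
B\,\kk[H]A\ \hbox{ is a subalgebra}\quad\Longleftrightarrow\quad \Frat A\perp B\ \hbox{ and }\ A\perp\Frat B .
$$
This holds for every symmetrizable Kac--Moody algebra if $q$ is not a root of $1$ and ${\rm char}\,\kk=0$. It also holds for every Nichols algebra of diagonal type with a finite root system, which includes the small quantum groups of semisimple Lie algebras and the finite root systems of super and modular type. In the latter case the criterion becomes a condition on the common roots of $A$ and $B$, see Corollary \ref{cone}. Example \ref{ex} shows that for infinite root systems the restriction on $q$ cannot be dropped.

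In Theorem \ref{dec} we remove the homogeneity assumption for finite root systems, and we allow $H$ to be replaced by any subgroup that separates the roots. It follows that for $q$ of order $t>4$ {\it all} right coideal subalgebras of $u_q(\mathfrak{so}_{2n+1})$ containing $H$ are given by (\ref{hk}). The same is true for every semisimple $\mathfrak g$ if $t>12$, see Corollary \ref{small}.

Several ideas are borrowed. The freeness and duality lemmas of Section 4 are standard, compare \cite{Mas,HS}, and complementary pairs of coideal subalgebras of a double appear in \cite{EKP}. The passage from $A$ to $A^\circ$ is modelled on the Ingalls--Thomas construction, wide intervals and the pop-stack operator for torsion classes \cite{AP,BDH}. Lemma \ref{ord} is a variant, in the style of Harder--Narasimhan filtrations, of Kharchenko's PBW theorem \cite{KhT}. Lemma \ref{com} uses the positivity argument of Sevenhant and Van den Bergh \cite{SV}. Section 9 follows the pattern of Borcherds' characterization of generalized Kac--Moody algebras \cite{Bor}.

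Finally, we do not classify the coideal subalgebras whose group-like elements fail to separate the roots, such as quantum symmetric pairs \cite{Let}. That part of the problem raised in \cite{HK} is not solved here. Nor do we list the coideal subalgebras of $R^+$ itself in infinite type.

\section{Pairing technique}

Let $\kk$ be a field. Let $\Gamma$ be the free Abelian group with basis $\alpha_1,\dots,\alpha_n$, let $\Gamma^+$ be the submonoid generated by this basis, and let $|\gamma|$ be the sum of the coordinates of $\gamma$. Fix a bimultiplicative form $p:\Gamma\times\Gamma\to\kk^*$ and put $p_{ij}=p(\alpha_i,\alpha_j)$. Fix also an Abelian group $H$ with elements $g_i,f_i$ and characters $\chi^i$ such that $\chi^i(g_j)=p_{ij}$ and $\chi^i(f_j)=p_{ji}$. We define $g_\gamma,f_\gamma,\chi^\gamma$ multiplicatively. In such notation a homogeneous element may stand for its degree.

\smallskip\noindent{\bf The algebra $\mathfrak A$.}
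As in \cite{Kh}, the Hopf algebra $\mathfrak A$ is generated by $H$ and $x_i,x_i^-$ with
$$
x_ih=\chi^i(h)hx_i,\qquad x_i^-h=\chi^i(h)^{-1}hx_i^-,\qquad x_ix_j^--p_{ji}x_j^-x_i=\delta_i^j(1-g_if_i),
$$
$$
\Delta(h)=h\otimes h,\qquad\Delta(x_i)=x_i\otimes1+g_i\otimes x_i,\qquad \Delta(x_i^-)=x_i^-\otimes1+f_i\otimes x_i^- .
$$
We allow further multihomogeneous relations of total degree $>1$ among the $x_i$ and among the $x_i^-$, provided that they generate Hopf ideals of the two Borel parts. Let $R^+$ and $R^-$ be the subalgebras generated by the $x_i$ and by the $x_i^-$. By \cite[Proposition 3.4]{KL} the multiplication $R^-\otimes\kk[H]\otimes R^+\to\mathfrak A$ is bijective. We grade both $R^\pm$ by $\Gamma^+$, so that $x_i$ and $x_i^-$ have degree $\alpha_i$. In the $\Gamma$-grading of $\mathfrak A$ the space $R^-_\gamma$ has degree $-\gamma$.

Subspaces of $R^\pm$ are always assumed to be graded. We write $\ch V=\sum\dim V_\gamma\,e^\gamma$, and $V_+$ for the sum of the components of nonzero degree.

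\smallskip\noindent{\bf Coideal subalgebras.}
Let $R$ be either of $R^\pm$. It is a braided Hopf algebra with coproduct $r(u)=\sum u'\otimes u''$, where
$$
\Delta(a)=\sum a'g_{a''}\otimes a''\quad(a\in R^+),\qquad \Delta(b)=\sum b'f_{b''}\otimes b''\quad(b\in R^-).
$$
We have $r(uw)=\sum\kappa(u'',w')\,u'w'\otimes u''w''$. Here $\kappa(\alpha,\beta)=p(\beta,\alpha)^{-1}$ on $R^+$, and $\kappa=p$ on $R^-$. In particular $R^-$ is the positive part for another form $p$.

A {\it coideal subalgebra} is a graded unital subalgebra $A\subseteq R$ with $r(A)\subseteq A\otimes R$. Adjoining the group-like elements identifies these with the homogeneous right coideal subalgebras of the Borel part that contain its coradical. A product of right coideals is a right coideal. Hence the subalgebra generated by a right coideal is a coideal subalgebra, and so is the largest right coideal contained in a given subalgebra.

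\smallskip\noindent{\bf The pairing.}
The Drinfeld pairing $R^+\times R^-\to\kk$ satisfies $\langle1,1\rangle=1$ and $\langle x_i,x_j^-\rangle=\delta_i^j$, and distinct degrees are orthogonal. For $a\in R^+$ and $b\in R^-$ put
$$
\partial_ba=\sum\langle a',b\rangle a'',\qquad \partial_ab=\sum\langle a,b'\rangle b''.
$$
In our notation the standard formulae for a Drinfeld double (see, for example, \cite{He2}) read, for homogeneous elements,
\begin{equation}\label{pair}
\langle ca,b\rangle=\langle c,\partial_ab\rangle,\qquad \langle a,bd\rangle=p(b,d)\langle\partial_ba,d\rangle,
\end{equation}
\begin{equation}\label{cross}
\sum p(b,a'')\langle a',b'\rangle\,b''a''=\sum\langle a'',b''\rangle\,a'g_{a''}b'f_{b''}.
\end{equation}
Interchanging $R^+$ with $R^-$ and reversing products interchanges the two formulae (\ref{pair}), up to nonzero scalars that depend only on degrees. So each statement below has a mirror version with the same proof. The pairing is nondegenerate exactly when $R^\pm$ are Nichols algebras.

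\smallskip\noindent{\bf Kac--Moody parameters.}
Let $\mathfrak g$ have generalized Cartan matrix $(a_{ij})$, symmetrized by positive integers $d_i$. Put $(\alpha_i,\alpha_j)=d_ia_{ij}$, and suppose that
$$
p_{ii}=q^{d_i},\qquad p_{ij}p_{ji}=q^{d_ia_{ij}}.
$$
If $R^\pm$ are defined by the quantum Serre relations, then $\mathfrak A$ is the multiparameter algebra $U_q(\mathfrak g)$. If $q$ is a root of $1$ and $R^\pm$ are Nichols algebras, then $\mathfrak A=u_q(\mathfrak g)$.

\section{Triangular composition}

In this section $\mathfrak A$ is arbitrary.

\begin{theorem}\label{gen}
Let $A\subseteq R^+$ and $B\subseteq R^-$ be coideal subalgebras, generated by sets $X$ and $Y$ of homogeneous elements. The following conditions are equivalent:

{\rm a)} $C=B\,\kk[H]A$ is a subalgebra;

{\rm b)} $\partial_ba\in A$ and $\partial_ab\in B$ for all $a\in A$, $b\in B$;

{\rm c)} $\partial_ba\in A$ and $\partial_ab\in B$ for all $a\in X$, $b\in Y$.
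\end{theorem}

\begin{proof}
Condition a) means $AB\subseteq C$. For homogeneous $a\in A$ and $b\in B$, call $|a|+|b|$ the weight of the pair, and call the pair good if $\partial_ba\in A$ and $\partial_ab\in B$. Suppose that all pairs of smaller weight are good and have their product in $C$. We claim that $ab\in C$ if and only if $(a,b)$ is good.

The right hand side of (\ref{cross}) is congruent to $ab$ modulo $C$. By the triangular decomposition of $\mathfrak A$, the left hand side lies in $C$ if and only if $B\otimes A$ contains all tensors
\begin{equation}\label{tg}
t_\gamma=\sum\langle a',b'\rangle\,b''\otimes a''=\sum b''\otimes\partial_{b'}a=\sum\partial_{a'}b\otimes a'',
\end{equation}
where the sums are restricted to $\deg a'=\deg b'=\gamma$. Here $a'\in A$ and $b'\in B$. By the second expression, $t_\gamma\in R^-\otimes A$ unless $\gamma=\deg b$, in which case $t_\gamma=1\otimes\partial_ba$. By the third, $t_\gamma\in B\otimes R^+$ unless $\gamma=\deg a$, in which case $t_\gamma=\partial_ab\otimes1$. This proves the claim. The equivalence of a) and b) follows by induction on the weight.

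Assume c), and use the same induction. The claim covers $a\in X$, $b\in Y$. Let $a=a_1a_2$ with $a_1,a_2\in A_+$. Then $a_2b\in C$, and by the defining relations $a_2b$ is a sum of terms $dhc$ with $d\in B$, $h\in H$, $c\in A$ and $|d|\leq|b|$. By induction $a_1d\in C$, so $ab\in C$. A decomposable $b$ is handled in the same way. Thus $ab\in C$ for all pairs of the given weight, and by the claim they are all good.
\end{proof}

For homogeneous $a\in R^+$ and $b\in R^-$ put $\bar a=ag_a^{-1}$ and $\bar b=bf_b^{-1}$, and extend linearly. For $k\in H$ we have
\begin{equation}\label{bar}
\Delta(\bar b\,k\,\bar a)=\sum\overline{b'}\,k\,\overline{a'}\otimes b''f_b^{-1}k\,a''g_a^{-1}.
\end{equation}

\begin{corollary}\label{sub}
Let $L$ be a subgroup of $H$. The right coideal $\bar B\,\kk[L]\bar A$ is a subalgebra if and only if $A$ and $B$ are compatible and $g_\gamma f_\gamma\in L$ whenever $\langle A_\gamma,B_\gamma\rangle\neq0$.
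\end{corollary}

\begin{proof}
Multiply (\ref{cross}) by $(g_af_b)^{-1}$. The right hand side becomes a nonzero multiple of $\bar a\bar b$ plus similar products of smaller weight. On the left, $t_\gamma$ contributes a nonzero multiple of $\sum\langle a',b'\rangle\,\overline{b''}(g_\gamma f_\gamma)^{-1}\overline{a''}$. By induction on the weight, we have a subalgebra if and only if every nonzero $t_\gamma$ lies in $B\otimes A$ and has $g_\gamma f_\gamma\in L$. Some $t_\gamma$ is nonzero precisely when $\langle A_\gamma,B_\gamma\rangle\neq0$.
\end{proof}

\section{Radicals and maximal coideal subalgebras}

\begin{lemma}\label{free}
Let $N\subseteq A$ be coideal subalgebras of $R$, and let $Y$ be a graded complement of $AN_+$ in $A$. Then the multiplication $Y\otimes N\to A$ is bijective. The same holds on the other side. In particular $\ch A/\ch N=\ch(A/AN_+)=\ch(A/N_+A)$.
\end{lemma}

\begin{proof}
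Surjectivity follows by induction on the degree. For the projection $\pi:A\to A/AN_+$ and $y\in Y$, $c\in N$, we have $(\pi\otimes\id)r(yc)=\sum\pi(y')\otimes y''c$. The term whose first factor has the highest degree is $\pi(y)\otimes c$. This gives injectivity.
\end{proof}

In particular, $A$ is a direct summand of the free right $A$-module $R$. Hence
\begin{equation}\label{cap}
A\cap RI=I\quad\hbox{for every left ideal }I\hbox{ of }A.
\end{equation}

In the rest of this section the pairing is nondegenerate. We write $A\perp B$ if $\langle A_+,B_+\rangle=0$, and $V^\perp$ for the annihilator of a subspace $V$. Define the {\it complements} of coideal subalgebras $A\subseteq R^+$ and $B\subseteq R^-$ by
$$
A^c=(R^+A_+)^\perp,\qquad B^c=(B_+R^-)^\perp .
$$

\begin{lemma}\label{dual}
The maps $A\mapsto A^c$ and $B\mapsto B^c$ are mutually inverse order-reversing bijections between the coideal subalgebras of $R^+$ and of $R^-$. We have $\ch A\,\ch A^c=\ch R^+$. The conditions $A\perp B$, $B\subseteq A^c$ and $A\subseteq B^c$ are equivalent.
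\end{lemma}

\begin{proof}
By (\ref{pair}), $A^c$ consists of all $b$ with $\partial_ab=0$ for every $a\in A_+$. So it is the largest right coideal orthogonal to $A_+$. The second formula in (\ref{pair}) shows that $A^\perp$ is a right ideal. Hence the subalgebra generated by $A^c$ is still orthogonal to $A_+$, and equals $A^c$. The character formula follows from Lemma \ref{free}. Together with its mirror version and the inclusions $A\subseteq A^{cc}$, $B\subseteq B^{cc}$, it gives $A=A^{cc}$ and $B=B^{cc}$.
\end{proof}

In particular $A^\perp=A^c_+R^-$ and $B^\perp=R^+B^c_+$. If $A\perp B$, then $\partial_ba=0$ and $\partial_ab=0$ for all $a\in A_+$ and $b\in B_+$, so the pair is compatible.

\begin{definition}
Let $A$ be a coideal subalgebra of $R$. Denote by $I(A)$ the smallest ideal $I$ of $A$ such that
\begin{equation}\label{wide}
r(A)\subseteq I\otimes R+A\otimes A .
\end{equation}
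It lies in $A_+$, and it is generated by the elements $\sum a'\psi(a'')$, where $a\in A$ and $\psi$ is a functional vanishing on $A$. The {\it radical} $A^\circ$ is the largest right coideal contained in $\kk\oplus I(A)$.
\end{definition}

\begin{theorem}\label{rad}
The algebra $(A^\circ)^c$ is the largest coideal subalgebra compatible with $A$, and $I(A)=AA^\circ_+=A\cap((A^\circ)^c)^\perp$. A pair $A,B$ is compatible if and only if $A^\circ\perp B$ and $A\perp B^\circ$.
\end{theorem}

\begin{proof}
Put $I=I(A)$ and $E=(R^+I)^\perp$. Let $B$ be compatible with $A$. Then $A\cap B^\perp$ is a left ideal of $A$. It is also a right ideal, by (\ref{pair}) and the inclusions $\partial_aB\subseteq B$. It satisfies (\ref{wide}) because $\partial_bA\subseteq A$ for all $b\in B$. Hence $I\subseteq B^\perp$, and so $B\subseteq E$.

Conversely, $E$ is a right coideal by (\ref{pair}). We have $\partial_aE\subseteq E$ for $a\in A$, since $Ia\subseteq I$. We have $\partial_bA\subseteq A$ for $b\in E$, by (\ref{wide}). By Theorem \ref{gen}c) the subalgebra generated by $E$ is compatible with $A$, so it equals $E$. Thus $E$ is the largest coideal subalgebra compatible with $A$.

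In particular $E\supseteq A^c$, so $E^c\subseteq A$. By (\ref{cap}) we have $A\cap E^\perp=I$. Since $E^c$ is the largest right coideal in $\kk\oplus E^\perp$, it equals $A^\circ$. Then $I=A\cap R^+A_+^\circ=AA^\circ_+$, again by (\ref{cap}).

The conditions in the last assertion are necessary by what we have proved and its mirror version. They are sufficient because $B\subseteq(A^\circ)^c$ implies $\partial_bA\subseteq A$ for $b\in B$, while $A\subseteq(B^\circ)^c$ implies $\partial_aB\subseteq B$ for $a\in A$.
\end{proof}

A {\it wall} of $A$ is a nonzero homogeneous functional $\phi$ on $A$ that vanishes on $\kk+A_+^2+I(A)$. Let $\gamma$ be its degree, and put $\partial_\phi a=\sum\phi(a')a''$. By (\ref{wide}) this operator maps $A$ to $A$. Moreover
$$
\partial_\phi(ac)=\partial_\phi(a)c+\kappa(a,\gamma)\,a\,\partial_\phi(c),\qquad r\,\partial_\phi=(\partial_\phi\otimes\id)\,r .
$$
Hence $A_\phi=\ker\partial_\phi$ is a proper coideal subalgebra of $A$, and it contains $A^\circ$. We write $[m]_s=1+s+\dots+s^{m-1}$.

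\begin{lemma}\label{wall}
The series $\ch A/\ch A_\phi$ is a sum of distinct powers of $e^\gamma$. If $[m]_{\kappa(\gamma,\gamma)}\neq0$ for all $m\geq1$, then $A_\phi$ is a maximal coideal subalgebra of $A$.
\end{lemma}

\begin{proof}
Write $\partial=\partial_\phi$. The spaces $A^{(m)}=\ker\partial^{m+1}$ exhaust $A$. The image $\partial^mA^{(m)}\cong A^{(m)}/A^{(m-1)}$ is a right ideal of $A_\phi$ and a right coideal. A nonzero right coideal contains $1$, so this image is $0$ or $A_\phi$. The first assertion follows.

Any coideal subalgebra $D$ with $A_\phi\subsetneq D\subseteq A$ contains an element $a$ of degree $\gamma$ with $\phi(a)=1$. Then $\partial a^m=[m]_{\kappa(\gamma,\gamma)}a^{m-1}$, so $A^{(m)}=A^{(m-1)}+a^mA_\phi$. Hence $D=A$.
\end{proof}

Let $\Frat A$ be the intersection of all maximal proper coideal subalgebras of $A$. If there are none, put $\Frat A=A$.

\begin{lemma}\label{max}
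Every maximal coideal subalgebra $D$ of $A$ equals $A_\phi$ for some wall $\phi$. In particular $A^\circ\subseteq\Frat A$.
\end{lemma}

\begin{proof}
We may assume $A\subseteq R^+$. By Lemma \ref{dual}, the least total degree $m$ in which $D$ and $A$ differ is also the least one in which $A^c$ and $D^c$ differ. Choose homogeneous $a\in A\setminus D$ and $b\in D^c\setminus A^c$ of total degree $m$. Then $D+\kk a$ and $A^c+\kk b$ are right coideals. By maximality they generate $A$ and $D^c$ respectively.

Apply Theorem \ref{gen}c) to these generators. For the pair $(a,b)$ both derivatives are scalars. Every other pair of positive degrees lies in $D\times D^c$ or in $A\times A^c$, so both derivatives vanish. Thus $D^c$ is compatible with $A$, and by Theorem \ref{rad} the functional $\phi=\langle-,b\rangle$ kills $I(A)$. It kills $A_+^2$ because $r(b)-b\otimes1\in A^c\otimes R^-$. For the same reason it is nonzero on $A$, as otherwise $b\in A^c$. So $\phi$ is a wall. Since $D\subseteq A_\phi\neq A$, we get $D=A_\phi$.
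\end{proof}

\section{Necessary and sufficient condition}

We consider the following two cases.

\smallskip\noindent
{\bf (F)} $R^\pm$ are Nichols algebras, and $R^+$ has a finite root system, that is, its Weyl groupoid is defined and finite. The field is arbitrary.

\smallskip\noindent
{\bf (KM)} $\mathfrak A=U_q(\mathfrak g)$ for a symmetrizable Kac--Moody algebra $\mathfrak g$, the parameter $q$ is not a root of $1$, and ${\rm char}\,\kk=0$.

\smallskip
In case (KM) the pairing is nondegenerate as well, see Lemma \ref{nich}.

\begin{theorem}\label{main}
Assume {\rm (F)} or {\rm (KM)}. Then $A^\circ=\Frat A$ for every coideal subalgebra $A$ of $R^\pm$. The triangular composition $B\,\kk[H]A$ of coideal subalgebras $A\subseteq R^+$ and $B\subseteq R^-$ is a right coideal subalgebra of $\mathfrak A$ if and only if
$$
\Frat A\perp B\qquad\hbox{and}\qquad A\perp\Frat B .
$$
\end{theorem}

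The proof is completed in Section 10. By Theorem \ref{rad} and Lemma \ref{max}, the displayed condition is sufficient whenever the pairing is nondegenerate. It need not be necessary.

\begin{example}\label{ex}
Let $n=2$, $a_{12}=a_{21}=-5$ and $d_1=d_2=1$. Let $q$ be a primitive sixth root of $1$, and $\mathfrak A=u_q(\mathfrak g)$. Let $A$ be the largest right coideal of $R^+$ all of whose degrees $m_1\alpha_1+m_2\alpha_2$ satisfy $m_1\geq m_2$. The components of $A$ with $m_1>m_2$ form an ideal satisfying (\ref{wide}), so this ideal contains $I(A)$. Put $u=x_1x_2-\kappa(\alpha_1,\alpha_2)x_2x_1$. Then
$$
r(u)=u\otimes1+1\otimes u+(1-q^5)\,x_1\otimes x_2,\qquad\kappa(u,u)=q^3=-1 .
$$
Thus $u\in A$. Since $r(u^2)$ contains a nonzero multiple of $x_1^2\otimes x_2^2\neq0$, we have $u^2\neq0$. Therefore $u^2\notin A^\circ$.

On the other hand, let $\phi$ be a wall. As $x_2\notin A$, we have $\partial_\phi u=0$ unless $\phi$ has degree $\alpha_1+\alpha_2$. In that case $\partial_\phi u^2=(1+\kappa(u,u))\phi(u)u=0$. So $u^2\in\Frat A$ by Lemma \ref{max}. Hence $(A^\circ)^c$ is compatible with $A$ but is not orthogonal to $\Frat A$.
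\end{example}

\section{Finite root systems}

In this section we assume (F). The finite set $\Phi^+\subseteq\Gamma^+$ of positive roots consists of pairwise nonproportional vectors. An {\it inversion set} is a set $\{\beta\in\Phi^+\mid\ell(\beta)>0\}$, where $\ell$ is a real linear form that vanishes on no root. These are the inversion sets of the morphisms of the Weyl groupoid with the given target \cite{HW}. We use the Heckenberger--Schneider theorem in the following form.

\begin{theorem}[{\cite[Theorem 1.13 and Section 6]{HS}}]\label{hs}
There is an isomorphism $A\mapsto\Phi(A)$ from the poset of coideal subalgebras of $R^+$ to the poset of inversion sets, both ordered by inclusion, such that $\ch A=\prod_{\beta\in\Phi(A)}c_\beta$. Here $c_\beta=1+e^\beta+\cdots$ is a finite or infinite geometric series that depends only on $\beta$.
\end{theorem}

By Lemma \ref{dual} the same holds for $R^-$, with $\Phi(A^c)=\Phi^+\setminus\Phi(A)$. Thus $A\perp B$ if and only if $\Phi(A)\cap\Phi(B)=\emptyset$.

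Call $\beta\in\Phi(A)$ a {\it cover root} if $\Phi(A)\setminus\{\beta\}$ is an inversion set. Let $K(A)$ be the real convex cone spanned by the cover roots of $A$.

\begin{proposition}\label{fin}
We have $A^\circ=\Frat A$ and $\Phi(A^\circ)=\Phi(A)\setminus K(A)$.
\end{proposition}

\begin{proof}
By Lemma \ref{free} and Theorem \ref{rad}, $\ch(A/I(A))$ is the product of the $c_\beta$ over $\beta\in\Phi(A)\setminus\Phi(A^\circ)$. So each such $\beta$ is a sum of degrees of minimal generators of the algebra $A/I(A)$, that is, a sum of degrees of walls. Let $\phi$ be a wall of degree $\gamma$. By Lemma \ref{wall} all roots in the nonempty set $\Phi(A)\setminus\Phi(A_\phi)$ are multiples of $\gamma$. Hence this set consists of a single root, which is a cover root, and $\gamma\in K(A)$. We conclude that $\Phi(A)\setminus K(A)\subseteq\Phi(A^\circ)$.

Removing a cover root gives a maximal coideal subalgebra. So a linear form that defines $\Phi(\Frat A)$ is negative on all cover roots, and hence on $K(A)\setminus\{0\}$. With Lemma \ref{max} we obtain
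$$
\Phi(\Frat A)\subseteq\Phi(A)\setminus K(A)\subseteq\Phi(A^\circ)\subseteq\Phi(\Frat A).\qedhere
$$
\end{proof}

Theorem \ref{rad} now gives the following.

\begin{corollary}\label{cone}
In case {\rm (F)} the triangular composition of $A$ and $B$ is a subalgebra if and only if $\Phi(A)\cap\Phi(B)\subseteq K(A)\cap K(B)$.
\end{corollary}

For example, in rank two with $m$ positive roots there are $m^2+3m-1$ pairs with no common root and $2m+3$ other compatible pairs. For $m=3,4,6$ the totals are $26$, $38$, $68$, in agreement with \cite{HK}.

\section{Triangular decomposition without homogeneity}

For homogeneous subalgebras the next theorem is essentially known \cite{Let,Kh}. The new point is the second alternative.

\begin{theorem}\label{dec}
Let $C$ be a right coideal subalgebra of $\mathfrak A$ such that $L=C\cap H$ is a group. Suppose that either $C$ is $\Gamma$-homogeneous, or {\rm (F)} holds and the characters $\chi^\gamma$, $\gamma\in\Phi^+\cup(-\Phi^+)\cup\{0\}$, are pairwise distinct on $L$. Then $C=\bar B\,\kk[L]\bar A$ for unique coideal subalgebras $A\subseteq R^+$ and $B\subseteq R^-$.
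\end{theorem}

\begin{proof}
Let $A$ be the span of the homogeneous $a\in R^+$ with $\bar a\in C$, and define $B$ similarly. By (\ref{bar}) these are coideal subalgebras, and $C_0=\bar B\,\kk[L]\bar A$ is a right coideal contained in $C$. Suppose $C\neq C_0$. Since $\mathfrak A$ is pointed, $C/C_0$ has a one-dimensional subcomodule. So for some $h\in H$ the space
$$
Z=\{z\in\mathfrak A\mid\Delta(z)-z\otimes h\in C_0\otimes\mathfrak A\}
$$
meets $C\setminus C_0$.

By (\ref{bar}), the space $Z+C_0$ is the sum of its intersections with the spaces $\bar R^-_\beta\,k\,\bar R^+_\alpha$, $k\in H$. Let $z\notin C_0$ lie in one of these intersections. We compare the terms of (\ref{bar}) according to $(\deg b'',\deg a'')$. The terms of type $(0,0)$ give $k=hf_\beta g_\alpha$, and all other terms lie in $C_0\otimes\mathfrak A$. If $(\beta,\alpha)\neq(0,0)$, the terms of type $(\beta,\alpha)$ give $k\in L$. If both $\alpha$ and $\beta$ were nonzero, the terms of types $(\beta,0)$ and $(0,\alpha)$ would give $z\in\bar Bk\bar A\subseteq C_0$.

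Consequently every nonzero $\Gamma$-homogeneous element of $(Z+C_0)/C_0$ is represented by one of the following:

i) a scalar multiple of $h$;

ii) $k\bar a$ with $k\in L$, $a\in R^+_\alpha\setminus A$ and $r(a)-a\otimes1\in A\otimes R^+$;

iii) the mirror version of ii).

\noindent
None of these lies in $C\setminus C_0$, by the definitions of $L$, $A$ and $B$. If $C$ is homogeneous, this is a contradiction.

Now assume (F). In ii), let $D$ be the coideal subalgebra generated by $A$ and $a$. The series $\ch D/\ch A$ is $1+e^\alpha$ plus terms of greater total degree, so $\alpha\in\Phi^+$ by Theorem \ref{hs}. Similarly the degree in iii) is a negative root. Hence conjugation by $L$ acts on the homogeneous components of $(Z+C_0)/C_0$ through distinct characters. The nonzero $L$-stable subspace $(C\cap(Z+C_0))/C_0$ therefore contains a nonzero homogeneous element, which is again a contradiction.

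Uniqueness follows from the triangular decomposition of $\mathfrak A$.
\end{proof}

Together with Corollaries \ref{sub} and \ref{cone}, this classifies in case (F) all right coideal subalgebras whose group-like elements form a group that separates the roots and zero.

\begin{corollary}\label{small}
Let $\mathfrak g$ be finite-dimensional and semisimple, and let $q$ have finite order $t>4\max d_i$. For $\mathfrak g=\mathfrak{so}_{2n+1}$ with $d_n=1$ it suffices that $t>4$. Then every right coideal subalgebra of the multiparameter algebra $u_q(\mathfrak g)$ that contains $H$ is homogeneous. These subalgebras are in bijection with the triples $(\ref{hk})$.
\end{corollary}

\begin{proof}
Under these assumptions $R^+$ is of Cartan type and has the root system $\Phi$ of $\mathfrak g$ \cite{He1}. Let $\gamma$ be a difference of two distinct elements of $\Phi\cup\{0\}$. We have $\chi^\gamma(g_\beta f_\beta)=q^{(\gamma,\beta)}$, and $0<|(\gamma,\beta)|\leq4\max d_i$ for some simple root $\beta$. In type $B_n$ the short roots span $\Gamma$, so for a suitable short root $\beta$ we have $|(\gamma,\beta)|\in\{2,4\}$. Hence $\chi^\gamma\neq1$, and Theorem \ref{dec} applies.

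The condition of Corollary \ref{cone} depends only on $\Phi^+$. So the compatible pairs of inversion sets are the same as for generic $q$, and those are parametrized by (\ref{hk}) according to \cite{HK}.
\end{proof}

\section{Structure of quantum Borel subalgebras of Kac--Moody algebras}

In this section and the next we assume (KM), and $R$ is either of $R^\pm$. With $\xi=q^{\mp1}$ we have
$$
\kappa(\alpha,\alpha)=\xi^{(\alpha,\alpha)/2},\qquad\kappa(\alpha,\beta)\kappa(\beta,\alpha)=\xi^{(\alpha,\beta)}.
$$
Hence all $[m]_{\kappa(\alpha,\alpha)}$, $m\geq 1$, are nonzero, and no nonzero homogeneous primitive element is nilpotent. Facts on roots are taken from \cite[Chapters 1, 4, 5]{Kac}.

\begin{lemma}\label{prim}
Let $x,z$ be nonzero primitive elements of degrees $\alpha,\gamma$ in a connected graded braided Hopf algebra with braiding $\kappa$.

{\rm a)} Put $z_0=z$ and $z_{m+1}=z_mx-\kappa(z_m,x)xz_m$. Then $1$ and the $z_m$ span a right coideal. If $(\alpha,\alpha)>0$ and $(\alpha,\gamma)>0$, then all $z_m$ are nonzero.

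{\rm b)} Suppose that $z$ is a linear combination of products $y_1\cdots y_m$ of homogeneous primitive elements. Then we may discard all products except those with $\sum_{i<j}(\deg y_i,\deg y_j)=0$.
\end{lemma}

\begin{proof}
Induction on $m$ gives $r(z_m)=1\otimes z_m+\sum_{j=0}^mc_{mj}\,z_j\otimes x^{m-j}$ with
$$
c_{m0}=\prod_{j=0}^{m-1}\bigl(1-\xi^{(\alpha,\gamma)+j(\alpha,\alpha)/2}\bigr).
$$
This proves a). The square of the braided antipode fixes $z$. It multiplies $y_1\cdots y_m$ by $\xi$ raised to the power $\sum_{i<j}(\deg y_i,\deg y_j)$. This proves b).
\end{proof}

The next lemma is due to Lusztig \cite{Lus} for transcendental $q$, and nondegeneracy for all $q$ that are not roots of $1$ is a theorem of Tanisaki \cite{Tan}. We include a short argument that starts from the Serre presentation.

\begin{lemma}\label{nich}
The pairing is nondegenerate, and $\ch R=\prod_\alpha(1-e^\alpha)^{-\mult\alpha}$, where $\alpha$ runs through the positive roots of $\mathfrak g$.
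\end{lemma}

\begin{proof}
Write $x_i$ for the generators of $R$. If the radical of the pairing is nonzero, it contains a primitive $z\neq0$ of degree $\gamma=\sum m_i\alpha_i$ with $|\gamma|>1$. Lemma \ref{prim}b) gives $(\gamma,\gamma)=\sum m_i(\alpha_i,\alpha_i)>0$. So $(\gamma,\alpha_i)>0$ for some $i$, and with $x=x_i$ all $z_m$ are nonzero.

Let $Q$ be the subalgebra generated by all elements $(x_j)_m$, $j\neq i$, formed as in Lemma \ref{prim}a) with $x=x_i$. It is stable under $u\mapsto ux_i-\kappa(u,x_i)x_iu$, so $R=\sum_m Qx_i^m$. The skew derivation $u\mapsto\sum\phi(u')u''$, where $\phi$ is the coefficient of $x_i$, kills $Q$ and sends $x_i^m$ to a nonzero multiple of $x_i^{m-1}$. Its kernel is therefore $Q$. Hence $z$ and all $z_m$ lie in $Q$. But by the Serre relations $Q$ is finitely generated, and no generator has degree in $\mathbb Z\alpha_i$. So $Q$ cannot have nonzero elements in all degrees $\gamma+m\alpha_i$. This contradiction proves nondegeneracy.

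After extending $\kk$ and twisting by a bicharacter, we may assume that $\kappa(\alpha,\beta)=v_0^{(\alpha,\beta)}$ with $v_0^2=\xi$. Then $R$ is the special fibre of the algebra $R_{\mathcal O}$ defined by the Serre relations over $\mathcal O=\kk[v]_{(v-v_0)}$. Its generic fibre is Lusztig's algebra ${\bf f}$ with scalars extended. Under specialization the dimensions of the graded components cannot decrease, and the rank of the pairing cannot increase. Hence $\ch R=\ch{\bf f}$, which is the stated product by \cite[Theorem 33.1.3]{Lus} and \cite[Theorem 9.11]{Kac}.
\end{proof}

Fix a total order $\prec$ on the group $\Gamma$. Let $P$ be the largest right coideal of $R$ with all degrees $\succeq0$, and let $M$ be the largest left coideal with all degrees $\preceq0$. Both are subalgebras. Put
$$
F_\beta=\sum_{\eta\prec\beta}R_\eta R,\qquad J=F_0 .
$$

\begin{lemma}\label{ord}
{\rm a)} The multiplication $M\otimes P\to R$ is bijective, and $F_\beta=\bigoplus_{\eta\prec\beta}M_\eta P$. In particular $R=P\oplus J$.

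{\rm b)} Let $\pi_M=\id\otimes\varepsilon$ and $\pi_P=\varepsilon\otimes\id$ be the resulting projections onto $M$ and $P$. For every coideal subalgebra $A$ we have $\ch A=\ch\pi_M(A)\,\ch\pi_P(A)$. If $\gamma\succ0$, then $A_\gamma\cap J\subseteq A_+^2$.
\end{lemma}

\begin{proof}
a) For homogeneous $y\neq0$, consider the nonzero component of $r(y)$ whose first degree $\beta$ is the least possible. By coassociativity it lies in $M_\beta\otimes P$. For $y=uw$ with $u\in M_\beta$ and $w\in P$, this component is $u\otimes w$. This triangularity proves bijectivity. It follows that $R_\eta\subseteq\sum_{\zeta\preceq\eta}M_\zeta P$. Since $M$ is a subalgebra with degrees $\preceq0$, the latter sum is a right ideal. The formula for $F_\beta$ follows.

b) By a), $\ker\pi_P=F_0$, and the kernel of $\pi_M$ on $R_\beta$ is $R_\beta\cap F_\beta$. Define the leading term of $0\neq a\in A_\gamma$ to be its nonzero component $t\in M_\beta\otimes P_{\gamma-\beta}$ with the greatest $\beta$.

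Let $u\in M_\eta$ and $w\in P_{\gamma-\eta}$ with $\eta\preceq\beta$, and consider a term $u'w'\otimes u''w''$ of $r(uw)$. In bidegree $(\beta,\gamma-\beta)$ it survives $\pi_M\otimes\pi_P$ only if $\deg u'\succeq\beta$ and $\deg u''\succeq0$. In bidegree $(\gamma-\beta,\beta)$ it survives $\pi_P\otimes\pi_M$ only if $\deg u'\succeq0$ and $\deg u''\succeq\beta$. In both cases the two inequalities must be equalities. So these two components of $r(a)$ project to $t$ and to a nonzero multiple of the flip of $t$. Since $r(a)\in A\otimes R$, we conclude that $t\in\pi_M(A)\otimes\pi_P(A)$.

Conversely, for $c\in A_\beta$ and $d\in A_{\gamma-\beta}$ we have $cd\equiv\pi_M(c)\pi_P(d)$ modulo $F_\beta$. Thus the leading terms of $A$ span $\pi_M(A)\otimes\pi_P(A)$, which gives the character formula. If $a\in J$ and $\gamma\succ0$, then $\beta\prec0\prec\gamma$. So the leading term can be removed by subtracting an element of $A_+^2\cap J$, and we finish by induction on $\beta$.
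\end{proof}

Taking logarithms shows that a series with constant term $1$ factors uniquely into two such series, supported in degrees $\preceq0$ and $\succeq0$. In particular
\begin{equation}\label{chp}
\ch P=\prod_{\alpha\succ0}(1-e^\alpha)^{-\mult\alpha}.
\end{equation}

Now let $\delta\in\Gamma^+$ be indivisible in $\Gamma$. Choose the order so that $\delta\succ0$ and $\mathbb Z\delta$ is a convex subgroup. Put $R^\delta=\bigoplus_mR_{m\delta}$ and $P^\delta=P\cap R^\delta$. If $\eta\in\Gamma^+$ and $\eta\prec0$, then $\eta+m\delta\prec0$ for all $m$. Hence
\begin{equation}\label{rj}
R^\delta J\subseteq J,
\end{equation}
and $\pi_P:R^\delta\to P^\delta$ is an algebra homomorphism. For the same reason, the components of $r$ with both degrees in $\mathbb Z\delta$ define a coproduct $r_\delta$ that makes $P^\delta$ a braided bialgebra. By (\ref{chp}), $\ch P^\delta=\prod_{m\geq 1}(1-e^{m\delta})^{-\mult m\delta}$.

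\begin{lemma}\label{root}
If $A$ is a coideal subalgebra, $\gamma\neq0$ and $A_\gamma\not\subseteq A_+^2$, then $\gamma$ is a root of $\mathfrak g$.
\end{lemma}

\begin{proof}
Write $\gamma=m\delta$ with $\delta$ indivisible. By Lemma \ref{ord}b) we have $\pi_P(A_\gamma)\neq0$, so some multiple of $\delta$ is a root. If this root is imaginary, then all positive multiples of $\delta$ are roots.

If it is real, it equals $\delta$. Then $P^\delta=\kk[x]$, where $x$ has degree $\delta$ and is primitive for $r_\delta$. Since $r(J)\subseteq J\otimes R+R\otimes J$, the image $\pi_P(A\cap R^\delta)$ is a right coideal of $\kk[x]$. It contains $x^m$, hence also $x$. Therefore $A_\gamma\subseteq(A_\delta)^m+(A_\gamma\cap J)$. By Lemma \ref{ord}b) this forces $m=1$.
\end{proof}

\begin{lemma}\label{com}
If $(\delta,\delta)=0$, then $ab-ba\in J$ for all $a,b\in R^\delta$.
\end{lemma}

\begin{proof}
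First let $R={\bf f}$ over $\mathbb Q(v)$. Lusztig's form satisfies $(a,bc)=(r(a),b\otimes c)$. It is anisotropic, because ${\bf f}$ has an almost orthonormal basis \cite[Theorem 14.2.3]{Lus}. Hence the primitive elements of $(P^\delta,r_\delta)$ form the orthogonal complement of $(P^\delta_+)^2$ in $P^\delta_+$. So they generate $P^\delta$, and no nonzero primitive element is decomposable. The braiding on $P^\delta$ is trivial, so a commutator of primitive elements is primitive, and therefore zero. Thus $P^\delta\cong R^\delta/(R^\delta\cap J)$ is commutative.

A twist by a bicharacter changes neither $J$ nor the commutativity of this quotient. So in general we may use $R_{\mathcal O}$ from Lemma \ref{nich}. By (\ref{chp}), each $\mathcal O$-module $(R_{\mathcal O}/J_{\mathcal O})_{m\delta}$ has generic and special fibres of the same dimension. Hence it is free, and commutativity passes from the generic fibre to the special one.
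\end{proof}

\section{Primitive elements of Levi quotients}

Call a pair $N\subseteq A$ of coideal subalgebras of $R$ {\it wide} if $I=AN_+$ is a two-sided ideal of $A$ that satisfies (\ref{wide}). Let $\pi:A\to\cL=A/I$ be the projection. The map
$$
\lambda=(\pi\otimes\id)\,r:A\longrightarrow\cL\otimes A
$$
is multiplicative for the braided tensor product, and $\lambda(c)=1\otimes c$ for $c\in N$. Hence $\lambda(I)\subseteq\cL\otimes I$. So $\lambda$ induces a coproduct $r_{\cL}$ on $\cL$, and $\lambda$ is a left coaction. We call the connected braided Hopf algebra $\cL$ the {\it Levi quotient} of the pair.

\begin{lemma}\label{lift}
For each graded right coideal subalgebra $\cM$ of $\cL$ there is a coideal subalgebra $D$ of $R$ with $N\subseteq D\subseteq A$, $\pi(D)=\cM$ and $\ch D=\ch\cM\,\ch N$. The degrees of the minimal generators of $\cM$ are roots of $\mathfrak g$.
\end{lemma}

\begin{proof}
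The space $D=\lambda^{-1}(\cM\otimes A)$ is a subalgebra containing $N$, and it is a right coideal by coassociativity. By Lemma \ref{free} there is a graded right $N$-linear projection $\rho:A\to N$. The map $\Theta=(\id\otimes\rho)\lambda:A\to\cL\otimes N$ is right $N$-linear, and $(\id\otimes\varepsilon)\Theta=\pi$. So it is surjective, and comparing characters shows that it is bijective. From $(\id\otimes\Theta)\lambda=(r_{\cL}\otimes\id)\Theta$ we get $\Theta(D)=\cM\otimes N$. This proves the first assertion. The second follows from Lemma \ref{root} applied to $D$.
\end{proof}

In particular, the degree of a nonzero homogeneous primitive element of $\cL$ is a root.

\begin{lemma}\label{two}
Let $x,z$ be nonzero primitive elements of $\cL$ of degrees $\alpha,\gamma$.

{\rm a)} If $\alpha$ is real and $\gamma\neq\alpha$, then $(\alpha,\gamma)\leq0$.

{\rm b)} If $\alpha$ and $\gamma$ are imaginary, then $(\alpha,\gamma)\leq0$. If equality holds, then $xz=\kappa(x,z)zx$.
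\end{lemma}

\begin{proof}
a) Suppose $(\alpha,\gamma)>0$. The elements $z_m$ of Lemma \ref{prim}a) are nonzero and generate a right coideal subalgebra. Since $\alpha$ and $\gamma$ are linearly independent, each $z_m$ is a minimal generator of it. By Lemma \ref{lift} all $\gamma+m\alpha$ are roots. This is impossible, because the norms of roots are bounded above.

b) The Weyl group preserves the set of positive imaginary roots. So in statements about roots we may assume $(\alpha,\alpha_i)\leq0$ for all $i$. This gives the inequality.

Suppose that $(\alpha,\gamma)=0$ and $xz\neq\kappa(x,z)zx$. The difference is primitive, so $\alpha+\gamma$ is a root. We first show that $\alpha$ and $\gamma$ are multiples of one isotropic vector. With $\alpha$ normalized as above, $(\alpha,\alpha_i)=0$ for all $i$ in the support $T$ of $\gamma$. As $\alpha+\gamma$ has connected support, $T$ lies in the support of $\alpha$. Write $\alpha=\alpha_T+\eta$, where $\alpha_T$ is supported on $T$ and $\eta$ outside $T$. Then $(\alpha_T,\alpha_i)=-(\eta,\alpha_i)\geq0$ for $i\in T$. By \cite[Theorem 4.3]{Kac} the connected diagram $T$ is not of indefinite type. It carries an imaginary root, so it is affine, and all these inequalities are equalities. The support of $\alpha$ is connected, so $\eta=0$. Thus $\alpha$ and $\gamma$ are multiples of the null root of $T$.

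Returning to the original degrees, we have $\alpha,\gamma\in\mathbb Z\delta$ with $\delta\in\Gamma^+$ indivisible and isotropic. In particular $\kappa(x,z)=1$. Use the order attached to $\delta$ in Section 8. Let $\cM$ be the subalgebra generated by $x$ and $z$, and let $D$ be as in Lemma \ref{lift}. By Lemma \ref{free} we have $D=YN\cong Y\otimes N$ with $\ch Y=\ch\cM$, so $Y\subseteq R^\delta$. Lemma \ref{ord}b) and uniqueness of the factorization of characters give
$$
\ch\pi_P(D)=\ch Y\,\ch\pi_P(N).
$$
By (\ref{rj}) we have $Y(N\cap J)\subseteq D\cap J$, and the displayed formula says that these two spaces have the same character. Hence $D\cap J\subseteq AN_+=\ker\pi$. By Lemma \ref{com} the commutator of homogeneous lifts of $x$ and $z$ to $D$ lies in $D\cap J$. Therefore $xz=zx$, a contradiction.
\end{proof}

\begin{proposition}\label{nodec}
No nonzero primitive element of $\cL$ is a linear combination of products of two or more homogeneous primitive elements.
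\end{proposition}

\begin{proof}
Let $z\neq0$ be such an element. We may take it homogeneous, of degree $\gamma$. By Lemma \ref{prim}b) we may assume that each product $y_1\cdots y_m$ in its expression, with $\beta_i=\deg y_i$, satisfies
$$
\sum_i(\gamma-\beta_i,\beta_i)=0 .
$$
If $\beta_i$ is real, then $(\gamma,\beta_i)\leq0$ by Lemma \ref{two}a), so the $i$th summand is negative. If $\beta_i$ is imaginary, then $(\beta_j,\beta_i)\leq0$ for all $j$ by Lemma \ref{two}, so the $i$th summand is not positive. Hence all $\beta_i$ are imaginary and pairwise orthogonal. By Lemma \ref{two}b), $y_iy_j=\kappa(y_i,y_j)y_jy_i$ for $i\neq j$.

It follows that the operator $u\mapsto\sum u'u''$ on $\cL$ multiplies $y_1\cdots y_m$ by $2^m$, where $m\geq2$. It multiplies $z$ by $2$. In characteristic zero this forces $z=0$.
\end{proof}

\section{Proof of the main theorem}

By Theorem \ref{rad} it suffices to prove $A^\circ=\Frat A$. In case (F) this is Proposition \ref{fin}. Assume (KM). Since $R^-$ is the positive part for the parameter $q^{-1}$, we may suppose that $A\subseteq R^+$.

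Put $B=(A^\circ)^c$. By Theorem \ref{rad} the pair $A^\circ\subseteq A$ is wide, with ideal $I(A)=A\cap B^\perp$. The pair $A^c\subseteq B$ is wide too. Indeed, by the mirror version of the first paragraph of that proof, $B\cap A^\perp$ is a two-sided ideal of $B$ satisfying (\ref{wide}). By the mirror version of (\ref{cap}) it equals $A^c_+B$. So it contains $BA^c_+$, and the two coincide by Lemma \ref{free}. Thus the Levi quotients
$$
\cL^+=A/(A\cap B^\perp),\qquad\cL^-=B/(B\cap A^\perp)
$$
are nondegenerately paired. By (\ref{pair}), in each positive degree the primitive elements of either one form the annihilator of the decomposable elements of the other.

We prove by induction on $m$ that both $\cL^\pm$ are generated by primitive elements in total degrees at most $m$, and that no nonzero primitive element of these degrees is decomposable. By the inductive hypothesis, a decomposable element of total degree $m$ is a linear combination of products of primitive elements. By Proposition \ref{nodec} it is not primitive unless it is zero. This holds in both algebras. Passing to annihilators, we see that in total degree $m$ each algebra is spanned by its primitive and its decomposable elements. This completes the induction.

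By Lemma \ref{max} we have $A^\circ\subseteq\Frat A$. Suppose that the inclusion is proper, and choose a homogeneous $a\in\Frat A\setminus A^\circ$ of least total degree. Then $r(a)-a\otimes1\in A^\circ\otimes R^+$. So $A^\circ+\kk a$ is a right coideal, and the definition of $A^\circ$ gives $a\notin I(A)$. The image of $a$ in $\cL^+$ is therefore a nonzero primitive element, and so it is not decomposable. In other words, $a\notin A_+^2+I(A)$.

Hence there is a wall $\phi$ with $\phi(a)\neq0$. By Lemma \ref{wall} the subalgebra $A_\phi$ is maximal in $A$. It does not contain $a$, which contradicts $a\in\Frat A$. Theorem \ref{main} is proved. \qed

\begin{thebibliography}{99}

\bibitem{AP} S. Asai, C. Pfeifer, {\it Wide subcategories and lattices of torsion classes}, arXiv:1905.01148.

\bibitem{BDH} E. Barnard, C. Defant, E.J. Hanson, {\it Pop-stack operators for torsion classes and Cambrian lattices}, arXiv:2312.03959.

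\bibitem{Bor} R.E. Borcherds, {\it A characterization of generalized Kac--Moody algebras}, J. Algebra 174 (1995), 1073--1079.

\bibitem{EKP} B. Enriquez, S. Khoroshkin, S. Pakuliak, {\it Weight functions and Drinfeld currents}, arXiv:math/0610398.

\bibitem{He1} I. Heckenberger, {\it The Weyl groupoid of a Nichols algebra of diagonal type}, Invent. Math. 164 (2006), 175--188.

\bibitem{He2} I. Heckenberger, {\it Lusztig isomorphisms for Drinfel'd doubles of bosonizations of Nichols algebras of diagonal type}, J. Algebra 323 (2010), 2130--2182.

\bibitem{HK} I. Heckenberger, S. Kolb, {\it Homogeneous right coideal subalgebras of quantized enveloping algebras}, Bull. London Math. Soc. 44 (2012), 837--848; arXiv:1109.3986.

\bibitem{HS} I. Heckenberger, H.-J. Schneider, {\it Right coideal subalgebras of Nichols algebras and the Duflo order on the Weyl groupoid}, Israel J. Math. 197 (2013), 139--187; arXiv:0909.0293.

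\bibitem{HW} I. Heckenberger, V. Welker, {\it Geometric combinatorics of Weyl groupoids}, J. Algebraic Combin. 34 (2011), 115--139.

\bibitem{Kac} V.G. Kac, {\it Infinite dimensional Lie algebras}, 3rd ed., Cambridge University Press, 1990.

\bibitem{KhT} V.K. Kharchenko, {\it PBW-bases of coideal subalgebras and a freeness theorem}, Trans. Amer. Math. Soc. 360 (2008), 5121--5143.

\bibitem{Kh} V.K. Kharchenko, {\it Triangular decomposition of right coideal subalgebras}, arXiv:1012.5057.

\bibitem{KL} V.K. Kharchenko, A.V. Lara Sagah\'on, {\it Right coideal subalgebras in $U_q(\mathfrak{sl}_{n+1})$}, J. Algebra 319 (2008), 2571--2625.

\bibitem{KLG} V.K. Kharchenko, A.V. Lara Sagah\'on, J.L. Garza Rivera, {\it Computing of the number of right coideal subalgebras of $U_q(\mathfrak{so}_{2n+1})$}, J. Algebra 341 (2011), 279--296.

\bibitem{Let} G. Letzter, {\it Coideal subalgebras and quantum symmetric pairs}, in: New directions in Hopf algebras, MSRI Publ. 43 (2002), 117--165.

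\bibitem{Lus} G. Lusztig, {\it Introduction to quantum groups}, Birkh\"auser, 1993.

\bibitem{Mas} A. Masuoka, {\it On Hopf algebras with cocommutative coradicals}, J. Algebra 144 (1991), 451--466.

\bibitem{Pog} B. Pogorelsky, {\it Right coideal subalgebras of quantized universal enveloping algebras of type $G_2$}, arXiv:1001.1118.

\bibitem{SV} B. Sevenhant, M. Van den Bergh, {\it A relation between a conjecture of Kac and the structure of the Hall algebra}, J. Pure Appl. Algebra 160 (2001), 319--332.

\bibitem{Tan} T. Tanisaki, {\it Characters of integrable highest weight modules over a quantum group}, arXiv:1506.00826.

\end{thebibliography}

\end{document}
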